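\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

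\title[Partitioning Subanalytic Curves]{Partitioning Subanalytic Curves, with Applications to the Guth--Katz and Joints Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the theorems of Guth and Katz on joints and on intersection points, up to an $\eps$ in the exponent, for curves in $\R^3$ from any globally subanalytic family. This includes Pfaffian curves of bounded degree with respect to a fixed chain on a compact box. Specifically, $N$ such curves form $O(N^{3/2+\eps})$ joints, and all but $O(N^{3/2+\eps})$ of their isolated intersection points lie on $N^{1/2}$ surfaces of bounded complexity. Nothing is assumed about distances or angles, and the exponents do not depend on the family. Both results follow from a partitioning theorem: away from a few surfaces, the intersections are covered by $O(D^{3+\eps}\log N)$ subfamilies of $O(N/D^2)$ curves each. The proof combines planar cuttings with polynomial partitioning in the residue field of a convex valuation.
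\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guth and Katz proved that $N$ lines in $\R^3$ form $O(N^{3/2})$ joints \cite{GK10}, and that they have $O(N^{3/2})$ intersection points unless many of them lie in a plane or a regulus \cite{GK15}. Both theorems extend to algebraic curves of bounded degree \cite{Qui,Ili,GZ}. One aim of o-minimal incidence geometry is to decide whether such results need algebraicity or only tameness. For the Szemer\'edi--Trotter theorem in the plane, tameness is enough \cite{BR,CGS}. In three dimensions the known proofs use the polynomial method, for example in the following form.

\begin{theorem}[Polynomial partitioning \cite{GK15,Gu1}]\label{thm:guth}
Let $\Gamma$ be a finite set of real algebraic curves in $\R^3$, each cut out by at most $m$ polynomials of degree at most $m$, and let $D\ge1$. There is a non-zero polynomial $P$ of degree at most $D$ such that $\R^3\setminus Z(P)$ has at most $CD^3$ components and each component meets at most $C|\Gamma|/D^2$ of the curves. Here $C=C(m)$.
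\end{theorem}

The proof depends on B\'ezout's theorem, which has no counterpart even for a single analytic curve (see \cite{BLN}). Lotz, Natarajan and Vorobjov \cite{LNV} used Khovanski\u\i's bound in its place and obtained partitioning theorems for semi-Pfaffian sets. For curves in $\R^3$ defined by a Pfaffian chain of order $r$, their partition has $O(D^{3+r})$ cells, each meeting $O(|\Gamma|/D^2)$ curves. The resulting bound on the joints of $N$ curves is $O(N^{(3+r)/2+\eps})$. For $r\ge1$ this does not improve on the trivial $O(N^2)$.

\begin{remark}[Why approximation is not enough]
One can replace analytic curves by their Taylor polynomials, or use the multilinear Kakeya inequality as in \cite{BCT}. The estimates then depend on the distances between the points or on the angles between the curves. Neither is controlled by $N$. A configuration may be spread over many widely separated scales, and it may lie extremely close to a surface of unbounded complexity. Most of this paper deals with these two possibilities.
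\end{remark}

\subsection{Results: Partitioning Theorem}
\emph{Definable} means globally subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$. A \emph{curve} is a definable set of dimension at most $1$, and a \emph{surface} is one of dimension at most $2$. As an example, fix finitely many functions that are analytic near a compact box, such as a Pfaffian chain. The curves in the box that are defined by boundedly many polynomial equations and inequalities of bounded degree in the coordinates and these functions form a definable family.

\begin{theorem}[Partitioning of subanalytic curves]\label{thm:main}
Let $\mathcal F$ be a definable family of curves in $\R^3$ and let $\eps>0$. There are a constant $C$ and a definable family $\mathcal Z$ of surfaces with the following property. Let $\Gamma_1,\Gamma_2\subseteq\mathcal F$ be finite, let $E$ be a finite set of triples $(\gamma_1,\gamma_2,p)$ with $\gamma_i\in\Gamma_i$ and $p\in\gamma_1\cap\gamma_2$, and let $D\ge1$. Then for some $L\le CD^{3+\eps}\log(2+|E|)$ there are surfaces $Z_1,\dots,Z_L\in\mathcal Z$ and sets $A_i\subseteq\Gamma_1$, $B_i\subseteq\Gamma_2$ with
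\[
|A_i|\le\frac{|\Gamma_1|}{D^2},\qquad |B_i|\le\frac{|\Gamma_2|}{D^2}\qquad(1\le i\le L),
\]
such that every triple in $E$ has $p\in Z_i$ or $(\gamma_1,\gamma_2)\in A_i\times B_i$ for some $i$.
\end{theorem}

The pairs $(A_i,B_i)$ play the part of the curves meeting a cell in Theorem~\ref{thm:guth}, and the surfaces play the part of $Z(P)$. The exponents are those of the algebraic case, whatever the order of the Pfaffian chain.

The proof is by contradiction. A sequence of counterexamples has a pseudofinite limit, which we call an expander. Convex valuations let us examine it one range of scales at a time. There are three main steps.
\begin{enumerate}[label=(\Roman*)]
\item In every range of scales an expander has dimension $0$ or $3$. In the intermediate cases the curves meeting a given curve lie very close to a definable surface, and a planar cutting partitions the configuration (Section~\ref{sec:rank}).
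\item Suppose that the dimension is $3$ in a range where the relevant arcs are infinitely short. Then the curves become algebraic in the residue field, and Theorem~\ref{thm:guth} applies (Section~\ref{sec:taylor}).
\item In the remaining case the successive scales decrease doubly exponentially (Section~\ref{sec:scales}). A pigeonhole argument finds boundedly many curves that almost meet a positive proportion of the neighbours of a given curve. This again produces a surface (Section~\ref{sec:end}).
\end{enumerate}
Pseudofinite limits are used here in the spirit of Hrushovski \cite{Hru}. Replacing short analytic arcs by algebraic ones is familiar from Bombieri and Pila \cite{BP}. Lemma~\ref{lem:sard}, which produces the surfaces, is a variant of Yomdin's quantitative Sard theorem \cite{Yom}.

\subsection{Results: Applications of the Partitioning Theorem}
Our first application is a Guth--Katz theorem for subanalytic curves (Theorem~\ref{thm:gk} and Corollary~\ref{cor:gk}). If no surface from a certain definable family contains arcs of more than $N^{1/2}$ of the $N$ curves, then the curves have $O(N^{3/2+\eps})$ isolated intersection points.

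Our second application is a joints theorem (Theorem~\ref{thm:joints}). Three sets of curves from a definable family in $\R^3$ form
\[
O\big((|\Gamma_1||\Gamma_2||\Gamma_3|)^{1/2+\eps}\big)
\]
joints. The exponent $1/2$ is optimal. In $\R^n$ we obtain the exponent $\frac3{2n}$ for each of the $n$ sets. For Pfaffian curves on a compact box this improves the exponent $\max\{\frac{n+r}{n(n-1)},\frac2{n+1}\}$ of \cite{LNV} for all $n\ge3$ and $r\ge1$.

We do not treat arbitrary o-minimal structures, and we do not construct open cells. Section~\ref{sec:discussion} describes these limits.

\section{Preliminaries}

\begin{notation}[General notation]
The letter $C$ denotes a real constant that may change from line to line. When it is attached to a definable family, it does not depend on the member of the family. The length of a parameter tuple $a$ is written $\#a$.
\end{notation}

\subsection{Basic Definitions}
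We use basic o-minimality freely \cite{vdD98}. It is convenient to have a countable language. We therefore fix a countable elementary submodel of the standard universe that contains $\mathcal F$, and we use only the subanalytic sets belonging to it. They form a polynomially bounded o-minimal structure, and by elementarity the results below hold in it.

Let $R$ be the field of hyperreals in an $\aleph_1$-saturated nonstandard universe. Results on definable families transfer to $R$ with the same real constants. Let $K\subseteq R$ be definably closed, and hence an elementary substructure. We write $K\gen x$ for the definable closure of $K$ and a tuple $x$. We write $x\equiv_Kx'$ if $x$ and $x'$ have the same \emph{type}, that is, lie in the same $K$-definable sets. A \emph{cut} of $K$ is the type of an element outside $K$. A tuple is \emph{generic} over $K$ if it lies in no $K$-definable set with empty interior. A \emph{$K$-interval} has its endpoints in $K$.

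Let $\Omega_K$ be the $R$-vector space generated by symbols $du$, $u\in R$, subject to the chain rule for $K$-definable $C^1$ functions. A tuple is generic over $K$ exactly when its differentials are linearly independent. For $K\subseteq K'$ there is a natural map $\Omega_K\to\Omega_{K'}$.

A proper convex subring $\OO\subset R$ is a valuation ring. We write $\mm$ for its maximal ideal and $v$ for its valuation, and a bar denotes residues. A \emph{unit} is an element of $\OO\setminus\mm$. We write $u\lesssim u'$ if $v(u)\ge v(u')$.

\begin{definition}[Families of arcs]\label{def:arcs}
A \emph{family of arcs} is a definable family of $C$-Lipschitz maps $\gamma_c:I_c\to\R^3$, with $I_c\subseteq[-1,1]$ an open interval, that has the following property. For every $n$ there is $C_n$ such that, for all $c$ and $t_0\in I_c$, some rational map $\varrho$ of degree at most $C_n$ satisfies $|\gamma_c(t)-\varrho(t)|\le C_n|t-t_0|^n$ on $I_c$.
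\end{definition}

By Cauchy's estimates, the graphs over $(-1,1)$ of a definable family of maps that are holomorphic and bounded by $1$ on $|\xi|<2$ form a family of arcs.

\subsection{Subanalytic geometry and valuation theory preliminaries}

\begin{theorem}[Preparation \cite{Par,LR}]\label{thm:prep}
Given finitely many definable functions $u(c,x)$ with $x\in\R$, there is a finite cell decomposition such that on each cell with open $x$-fibres every one of them has the form
\[
A(c)\,|x-\theta(c)|^{\lambda}\,U\Big(\beta(c),\ \Big|\tfrac{x-\theta(c)}{B(c)}\Big|^{1/n},\ \Big|\tfrac{B'(c)}{x-\theta(c)}\Big|^{1/n}\Big).
\]
Here $\lambda\in\frac1n\mathbb Z$, the functions $A,B,B',\beta,\theta$ are definable, and $x\ne\theta(c)$. The centre $\theta$ and the arguments of $U$ are common to all the functions. These arguments are bounded, and $U$ is analytic and positive near the closure of their range.
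\end{theorem}

Thus a definable function $u$ of one variable has a non-empty \emph{singular set} $\Sigma$ of at most $C$ points, definable from its parameters, with the following properties. On each complementary interval, $|u|$ is within a factor $C$ of some $A|x-\theta|^\lambda$ with $\theta\in\Sigma$. Also, $u$ extends definably and holomorphically to the disc about $x$ of radius $\dist(x,\Sigma)/C$, and $|u|\le C|u(x)|$ on that disc. In particular,
\begin{equation}\label{eq:grad}
|u'(x)|\dist(x,\Sigma)\le C|u(x)|.
\end{equation}

\begin{theorem}[Planar cuttings \cite{CGS}]\label{thm:cut}
Given a finitely supported probability measure on a definable family of plane curves and $D\ge1$, the plane can be partitioned into $CD^2$ definable sets so that each set with non-empty interior meets a random curve with probability at most $1/D$.
\end{theorem}

In \cite{CGS} this is stated for a covering and for the uniform measure. Our version follows by repeating curves and taking successive differences.

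\begin{theorem}[Convex valuations \cite{DL,vdD97,DS}; see also {\cite[\S1]{Kap}}]\label{thm:val}
Let $K\subseteq R$ be definably closed, with $K\not\subseteq\OO$.
\begin{enumerate}
\item $(K,\OO\cap K)$ is an elementary substructure of $(R,\OO)$.
\item The residue field $\ov K$ is a model of the theory of $R$. Every definably closed subset of $\OO\cap K$ extends to a \emph{lift}, meaning one that maps isomorphically onto $\ov K$.
\item A subset of $\ov R^n$ is definable over $K$ in $(R,\OO)$ exactly when it is $\ov K$-definable in $\ov R$. Taking residues does not increase the dimension of a definable set.
\item Every $x\notin K$ is of exactly one of three kinds over $K$.
\begin{itemize}
\item \emph{Residual:} some $(x-m)/m'$ with $m,m'\in K$ has residue outside $\ov K$. This residue generates $\ov{K\gen x}$, and the value group does not change.
\item \emph{Valuational:} some $x-m$ with $m\in K$ has value outside $v(K)$. The $\mathbb Q$-dimension of the value group grows by one, and the residue field does not change.
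\item \emph{Immediate:} neither changes, and $\{v(x-m):m\in K\}$ has no largest element.
\end{itemize}
\end{enumerate}
\end{theorem}

By (iii), if $\bar x$ is generic over $\ov K$, then all tuples with residue $\bar x$ have the same type over $K$. Let $\rk(x/K)$ be the dimension of $\ov{K\gen x}$ over $\ov K$. It counts the residual steps when the coordinates of $x$ are adjoined one at a time. So it is additive in towers, and it does not decrease when $\OO$ is enlarged.

\subsection{Auxiliary Tools}

\begin{lemma}[Decomposition into arcs]\label{lem:arcs}
Every curve in a definable family of curves in $[-1,1]^3$ is a union of images of arcs, at most one from each of finitely many families of arcs. These may be taken of the form $t\mapsto F(\beta(c),t,\beta_1(c)/t)$, where $\beta$ is definable and $F$ is analytic near the compact closure of the range of its arguments.
\end{lemma}

\begin{proof}
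Split the curves into points, which are constant arcs, and graphs over a coordinate $x$. Apply Theorem~\ref{thm:prep} to the three coordinate functions. If $|x-\theta|$ ranges over $(\alpha,\alpha')$, put $t=(|x-\theta|/\alpha')^{1/n}$ and $\beta_1=(\alpha/\alpha')^{1/n}$. A bounded term $A|x-\theta|^\lambda$ is a bounded multiple of a non-negative integer power of $t$ or of $\beta_1/t$. This gives the stated form.

Split at $t=\sqrt{\beta_1}$, and on the lower part exchange $t$ and $\beta_1/t$. Then $\beta_1/t$ is $1$-Lipschitz in $t$, and the Taylor polynomials of $F$ give the required rational maps.
\end{proof}

\begin{lemma}[Remez inequality]\label{lem:remez}
For every definable family of functions holomorphic on $|\xi|<2$ there is $C$ such that every member $u$ satisfies
\[
\sup_{|\xi|\le1}|u(\xi)|\le(C/\delta)^C\max_{i\le C}|u(\xi_i)|
\]
whenever $\xi_1,\dots,\xi_C\in[-1,1]$ are $\delta$-separated.
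\end{lemma}

\begin{proof}
By o-minimality, a non-constant member takes each value boundedly many times. By \cite{RY}, its maxima on the discs of radii $7/4$ and $1$ therefore have bounded ratio. By the inequalities of Jensen and Harnack, on the unit disc $|u|$ is comparable to the absolute value of a polynomial of bounded degree whose roots lie in $|\xi|<2$. Some $\xi_i$ is at distance at least $\delta/2$ from all the roots.
\end{proof}

Let $I\subset\OO$ be a closed interval whose length is a unit. Call a definable function \emph{regular on $I$} if, for some unit $\rho$, it extends holomorphically to the disc of radius $\rho$ about each $\xi\in I$, definably in $\xi$.

\begin{lemma}[Continuation]\label{lem:reg}
Let $u$ be $K$-definable and regular on $I$. Then $v(u)$ is constant on $I$ outside the residue classes of at most $C$ elements of $K$. On all the discs of radius $\rho/2$ it is at least this constant.
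\end{lemma}

\begin{proof}
The comparison with $A|\xi-\theta|^\lambda$ shows that $v(u)$ is constant between consecutive classes of singular points. Apply Lemma~\ref{lem:remez} on the disc about $\xi$, with points at unit distances on one side of $\xi$. It shows that the constant on either side of $\xi$ bounds $v(u)$ from below on the disc of radius $\rho/2$. So neighbouring constants agree.
\end{proof}

\begin{lemma}[Near-critical values]\label{lem:sard}
If $dz=\sum_i\lambda_i\,du_i$ in $\Omega_K$, then $|z-m|\le C\sum_i|\lambda_iu_i|$ for some $m\in K$ and some real $C$.
\end{lemma}

\begin{proof}
Assume $z\notin K$. Write $z$, the $\lambda_i$ and the $u_i$ as $K$-definable functions of a generic tuple. They are $C^1$ and satisfy the given identity on a $K$-definable open set containing that tuple. Let $\sigma(z')$ be the infimum of $\sum|\lambda_iu_i|$ over the part of this set where the first function equals $z'$.

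If $\sigma(z)>0$, choose a $K$-definable section of the first function near $z$ along which $\sum|\lambda_iu_i|\le2\sigma$. Along it, \eqref{eq:grad} gives
\[
1=\sum\lambda_iu_i'\le C\sigma(z)/\dist(z,\Sigma)
\]
for a finite set $\Sigma\subset K$, as required.

Otherwise $\sigma$ vanishes on an interval. For each $\delta>0$ take a section with $\sum|\lambda_iu_i|\le\delta$, definably in $\delta$. The same calculation covers the interval by $C$ intervals of length $C\delta$. This is absurd for small $\delta$.
\end{proof}

We also need two facts from linear algebra. From a finite spanning set of $R^n$, choose a basis with the largest determinant in absolute value. By Cramer's rule, every vector of the set has maximum norm at most $1$ in this basis. We call this norm \emph{adapted} to the set. Next, let $\|\by\wedge\bz\|$ be the largest $2\times2$ minor of $\by$ and $\bz$ in the same basis. If $\by\ne0$, eliminating the largest coordinate of $\by$ gives $\lambda$ with
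\begin{equation}\label{eq:wedge}
\|\bz-\lambda\by\|\le\|\by\wedge\bz\|/\|\by\|.
\end{equation}

\section{Partitioning of a Set of Subanalytic Curves}

\subsection{Expanders}
The following definition describes the limit of a sequence of counterexamples. It allows the two curves of an edge to miss each other slightly, so that we can later discard superfluous parameters.

\begin{definition}[Expander]
Let $q>3/2$ be real. An \emph{expander of exponent $q$} consists of the following data.
\begin{itemize}
\item A hyperfinite bipartite multigraph with vertex set $V=V_1\sqcup V_2$ and edge set $E$, and an internal probability measure $\nu$ on $V$.
\item Two $R$-definable families $(f_a)$ and $(g_b)$, each consisting of members of a family of arcs.
\item An internal assignment of a parameter $a$ to each $f\in V_1$, of a parameter $b$ to each $g\in V_2$, and of two \emph{times} $t,s$ to each edge.
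\end{itemize}
For an edge with ends $f$ and $g$, put $p=f_a(t)$ and $p'=g_b(s)$. Let $\mu$ be the uniform Loeb measure on $E$, and let $E[W]$ be the set of edges with both ends in $W$. We require two conditions.
\begin{enumerate}[label=(\Alph*)]
\item For each $R$-definable $X\subseteq R^3$, almost every edge has both or neither of $p,p'$ in $X$. If $\dim X\le2$, almost every edge has neither.
\item There is a real $C$ such that $\mu(E[W])\le C\nu(W)^q$, in Loeb measure, for all internal $W\subseteq V$.
\end{enumerate}
The expander is \emph{normalized} if (B) holds with $C=2$.
\end{definition}

\begin{theorem}\label{thm:noexp}
There are no expanders.
\end{theorem}

Every internal $X\subseteq E$ of positive measure is again an expander. It contains a normalized expander of any exponent $q_0\in(3/2,q]$. To find one, choose $W$ that maximizes $\mu(X\cap E[W])/\nu(W)^{q_0}$ up to a factor $2$, and condition $\nu$ on $W$. Being a normalized expander with given families and exponent is a countable conjunction of internal conditions, so we can take limits by saturation.

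Given an expander, fix a countable elementary submodel $\MM$ of the nonstandard universe that contains its data and the language. Put $M=\MM\cap R$. For an edge $e$ with ends $f$ and $g$, let $M_e$, $M_f$ and $M_g$ be the sets of values at $e$, $f$ and $g$ of the $R$-valued functions in $\MM$. They are countable and definably closed, and $M\gen a\subseteq M_f$. By (A), for almost every edge $p$ is generic over $M$ and $p\equiv_Mp'$.

Measurability refers to the $\sigma$-algebra generated by the sets in $\MM$. A \emph{piece} is a measurable set of edges of positive measure. Since $\MM$ is countable, a formula or function chosen for each edge of a piece can be assumed to be the same on a smaller piece. We make such restrictions, and discard null sets, without comment.

To choose \emph{$n$ random edges at $g$}, let $g$ be the end in $V_2$ of a random edge, and choose $n$ edges at $g$ independently and uniformly. By Jensen's inequality, they all lie in a given piece with positive probability. A convex subring $\OO$ is \emph{admissible} if $M\not\subseteq\OO$ and $\OO$ is a union or an intersection of $M$-intervals. All statements below have symmetric versions with the two sides exchanged.

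\begin{lemma}[Quantiles]\label{lem:quant}
Let $u\in\MM$ be a function $E\to R$, and let $\OO$ be admissible.
\begin{enumerate}
\item Each cut of $M$ contains $u(e)$ for almost no $e$.
\item Almost always, each element of $M_e\cap\OO$ is bounded by an element of $M\cap\OO$, and each element of $M_e\cap\mm$ is bounded by an element of $M\cap\mm$. The same holds for tuples of random edges.
\item For two random edges at $g$, almost surely some element of $M_g$ lies weakly between $u(e_1)$ and $u(e_2)$.
\item Let $(u_c)$ be an internal family of functions on $E$, belonging to $\MM$, and let $X$ be a piece. If $u_c\notin\mm$ almost everywhere on $X$ for each $c\in\MM$, then the same holds for every $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational quantiles of $u$ and $|u|$ lie in $M$, and the conditional quantiles given $g$ lie in $M_g$. This gives (i)--(iii).

For (iv), suppose $|u_c|\le\eta\in\mm$ on a subset of $X$ of measure greater than $3\delta$, with $\delta$ rational. Choose $X_0\in\MM$ with $\mu(X\triangle X_0)<\delta$. Consider the numbers $\eta'$ for which some $|u_{c'}|$ is at most $\eta'$ on $2\delta|E|$ edges of $X_0$. They form a set in $\MM$ that contains $\eta$. By considering its infimum, we find such $\eta'\in M\cap\mm$ and $c'\in\MM$. This contradicts the hypothesis.
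\end{proof}

By (ii), the isomorphism $M\gen p\to M\gen{p'}$ almost always respects the valuation.

\begin{lemma}[No common invariants]\label{lem:inv}
Let $\alpha_i:V_i\to\{0,1\}^{\mathbb N}$ be measurable, with $\alpha_1(f)=\alpha_2(g)$ on a piece. Then this value is constant on a smaller piece. In particular, almost always no cut of $M$ is realized in both $M_f$ and $M_g$.
\end{lemma}

\begin{proof}
Otherwise the value has no atoms on the piece $X$. Split its range into $D$ parts, each accounting for measure $\mu(X)/D$. One part has a preimage in $V$ of measure at most $1/D$. Then (B) gives $\mu(X)/D\le CD^{-q}$, which fails for large $D$. The last assertion follows from Lemma~\ref{lem:quant}(i).
\end{proof}

\begin{lemma}[No planar structure]\label{lem:planar}
Attach to each $f\in V_1$ a random point $\pi_f\in R^2$, and to each $g\in V_2$ a random member $c_g$ of a definable family of plane curves. Suppose that their laws are hyperfinitely supported and given by functions in $\MM$, and that the choices are independent of each other and of the edge. Then almost surely the following is false:
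\[
\pi_f\text{ is generic over }M,\text{ and }c_g\text{ contains a point of the same type over }M.
\]
In particular, let $\phi:R^3\to R^2$ be $M$-definable. Almost surely, if $\phi(p)$ is generic, then its type is realized neither in $M_f^2$ nor by the value of $\phi$ at a second random edge at $f$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cut} inside $\MM$ to the law of $c_g$, with $g$ weighted by $\nu$. We obtain $CD^2$ disjoint $M$-definable sets. For those with non-empty interior, let $A_i$ consist of the $f$ whose point lies in the $i$th set, and let $B_i$ consist of the $g$ whose curve meets it. Then $\sum\nu(A_i)\le1$, and $\nu(B_i)$ has expectation at most $1/D$. The edges in question lie in $\bigcup_i E[A_i\cup B_i]$.

By (A), each vertex carries a null set of edges, so we may ignore the vertices with $\nu>D^{-2}$. Split $A_i$ and $B_i$ into parts of measure at most $2D^{-2}$, and apply (B) to each pair of parts. The edges in question have measure at most
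\[
CD^{-2q}\sum_i\big(1+D^2\nu(A_i)\big)\big(1+D^2\nu(B_i)\big).
\]
The expectation is at most $CD^{3-2q}$, which tends to $0$. For the last assertion, let $c_g$ be the image of $g_b$ under $\phi$.
\end{proof}

In particular, almost always $t\notin M_f$ and $s\notin M_g$.

\subsection{The residual dimension is zero or three}\label{sec:rank}

\begin{proposition}\label{prop:rank}
Let $\OO$ be admissible. Almost always $\rk(p/M)\in\{0,3\}$. Moreover, almost always $\rk(p/M)=3$ if $t$ is residual over $M\gen a$ or $s$ is residual over $M\gen b$.
\end{proposition}

\begin{proof}
After reparametrizing on a piece, we may assume that each of $a$ and $b$ is generic over $M$. We start with two observations.

First, if $\rk(p/M)\ge2$ then both times are residual. Otherwise, say, $\ov{M\gen p}\subseteq\ov{M\gen a}$. A pair in $M\gen p$ with generic residue then has its type realized in $M_f^2$, contrary to Lemma~\ref{lem:planar}.

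Second, suppose that $u\in M_e\cap\OO$ has residue outside $\ov{M\gen a}$. By Lemma~\ref{lem:quant}(ii), there are $M\gen a$-intervals around $u$ that avoid the residue classes of any finitely many elements of $M\gen a$. So any finitely many $M\gen a$-definable functions are regular on such an interval.

\emph{Step 1: a residual time forces positive rank.}
Suppose that $t$ is residual and $\rk(p/M)=0$. After an affine substitution, $\bar t\notin\ov{M\gen a}$. Let $(x,y)=(X(t),Y(t))$ be the first two coordinates of $p$, with $X$ and $Y$ regular on an $M\gen a$-interval $I\ni t$.

We claim that, after shrinking $I$ once, every $X-m$ with $m\in M$ has constant sign and valuation on $I$. Write $X-m=(X-m')+(m'-m)$. If $x$ is immediate over $M$, choose $m'$ with $v(x-m')>v(x-m)$. By Lemma~\ref{lem:reg}, the second term then dominates throughout $I$. If $x$ is valuational, fix $m'$ with $v(x-m')\notin v(M)$, and shrink $I$ so that $v(X-m')$ is constant. Then one of the two terms dominates throughout. This proves the claim.

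It follows that $X(\xi)\equiv_Mx$ for $\xi\in I$. Let $h$ be any $M$-definable function. By Theorem~\ref{thm:prep}, $h\circ X$ has constant sign and valuation on $I$. It is also regular there. Indeed, apply Lemma~\ref{lem:reg} and Cauchy's estimate to $X-m$, with $m$ in the singular set of $h$. They show that $X$ maps a disc about $\xi$, whose radius is a unit, into a disc on which $h$ is holomorphic.

Now $y$ is immediate or valuational over $M\gen x$. Repeat the proof of the claim with $Y-h\circ X$ in place of $X-m$. After shrinking $I$ once more, $(X(\xi),Y(\xi))\equiv_M(x,y)$ for all $\xi\in I$. Taking $\xi\in M\gen a$ contradicts Lemma~\ref{lem:planar}.

It remains to exclude a piece on which $\rk(p/M)\in\{1,2\}$.

\emph{Step 2: coordinates.}
Choose $x\in M\gen p\cap\OO$ with $\bar x\notin\ov M$. By Lemma~\ref{lem:inv} and symmetry, we may assume that its cut is not realized in $M_f$. Then $\bar x\notin\ov{M\gen a}$, and $M\gen{a,t}=M\gen{a,x}$ has the same value group as $M\gen a$. Every $M\gen a$-interval around $x$ contains an $M$-interval around $x$. By Lemma~\ref{lem:quant}(ii), the latter contains points of $M$ with infinitely many residues on each side of $x$.

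Suppose that two positive elements of $M\gen p$ have values that are $\mathbb Q$-independent over $v(M)$. By Theorem~\ref{thm:prep}, these values determine the type of the pair. The type is then realized in $M\gen a$, contrary to Lemma~\ref{lem:planar}. If $\rk(p/M)=2$, then $M\gen p$ has no new value at all. Indeed, both times are residual, so the corresponding cut would be realized in both $M\gen a$ and $M\gen b$.

We can therefore choose generators $x,y,z$ of $M\gen p$ such that $M\gen{x,y}$ already has the full residue field and value group. Then $z$ is immediate over $M\gen{x,y}$. We use $(x,y,z)$ as coordinates on an $M$-definable neighbourhood of $p$. Near $p$, the first arc is a graph $\xi\mapsto(\xi,Y_a(\xi),Z_a(\xi))$.

Call $u\in R$ \emph{negligible} at the edge if $v(u)\ge v(z-m)$ for all $m\in M\gen{x,y}$. Negligible elements form an $\OO$-module, which is non-zero by saturation. Since $z$ is immediate, no $z-m$ is negligible.

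\emph{Step 3: slices.}
We claim that for all $\xi\in M$ in some $M$-interval around $x$, outside finitely many residue classes,
\begin{equation}\label{eq:slice}
Y_a(\xi)\notin M,\quad\text{and}\quad Z_a(\xi)-m\text{ is not negligible for any }m\in M\gen{Y_a(\xi)}.
\end{equation}
Let $\by(\xi)$ and $\bz(\xi)$ be the gradients of $Y_a(\xi)$ and $Z_a(\xi)$ with respect to $a$. Choose the interval so that $Y$ and $Z$ are $C^1$ in both arguments along it and the gradients are regular on it. Since $y\notin M\gen x$, we have $\by(x)\ne0$. So outside finitely many classes $\by(\xi)\ne0$, and hence $Y_a(\xi)\notin M$.

Suppose that the second assertion fails at many such points $\xi_i$ with distinct residues. Then there are $M$-definable functions $h_i$ such that $u_i=Z_a(\xi_i)-h_i(Y_a(\xi_i))$ is negligible. Choose $\eta>0$ so that the coordinates of $\eta a$ are negligible. Take a norm adapted to the gradients $\nabla_au_i=\bz(\xi_i)-h_i'\,\by(\xi_i)$ and to $\eta$ times the coordinate vectors. Then
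\[
\|\by\wedge\bz\|(\xi_i)\le2\|\by(\xi_i)\|.
\]
The coordinates of $\by$ and $\by\wedge\bz$ are scalar multiples of $M\gen a$-definable regular functions from a fixed definable family. By Lemma~\ref{lem:reg}, $\|\by(\xi_i)\|\lesssim\|\by(x)\|$ for every $i$. By the same lemma, the largest coordinate of $\by\wedge\bz$ at $x$ has the same valuation at some $\xi_i$. Thus $\|\by\wedge\bz\|(x)\lesssim\|\by(x)\|$.

In $\Omega_{M\gen{x,y}}$ we have $\by(x)\cdot da=0$ and $\bz(x)\cdot da=dz$. By \eqref{eq:wedge}, $dz$ is an $\OO$-linear combination of the $du_i$ and the coordinates of $\eta\,da$. Lemma~\ref{lem:sard} now makes some $z-m$ negligible. This contradiction proves \eqref{eq:slice}.

\emph{Step 4: a second transversal.}
Choose $n$ random edges at $g$, all in the piece, with $n$ large. Denote their data by $a_j$ and $p_j=(x_j,y_j,z_j)$, and put $Y_j=Y_{a_j}$ and $Z_j=Z_{a_j}$. Let $K$ be generated over $M$ by the data of these edges. We claim that almost surely there is $b^*\equiv_Mb$ with the following properties.
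\begin{enumerate}[label=(\alph*)]
\item Every $K$-definable set containing $b^*$ contains a tuple from $M$.
\item For at least $\#b+1$ indices $j$ there is a point $p_j^*=(x_j^*,y_j^*,z_j^*)=g_{b^*}(s_j^*)$ with $p_j^*\equiv_Mp_j$ and $y_j^*=Y_j(x_j^*)$. The map $(b,s)\mapsto g_b(s)$ is $C^1$ near $(b^*,s_j^*)$.
\end{enumerate}
To obtain (a), take an ultrafilter on $M^{\#b}$ that contains every $M$-definable set containing $b$, and let $b^*$ realize its limit type over $K$. For (b) there are two cases.

Suppose first that the cut of $x$ is realized in $M_g$. Let $J\ni s$ be an open $M\gen b$-interval. Almost always there are $s^+\in J$ and an $M$-definable function $h^+$ such that the first coordinate of $g_b(s^+)$ lies in the cut of $x$, and $y-h^+(x)$ is negative at $p$ and positive at $g_b(s^+)$. For if this failed on a piece, two random edges at $g$ in that piece would give pairs $(x,y)$ of the same type, contrary to Lemma~\ref{lem:planar}. Likewise there are $s^-$ and $h^-$ with the opposite signs.

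Given a small $M$-definable cell $U\ni p_j$, choose $J$ so that $g_b(J)\subseteq U$ and the parametrization is $C^1$ near $\{b\}\times J$. Choose an $M$-interval $I\ni x_j$ on which $h^-<Y_j<h^+$. Then $g_b$ contains an arc in $U$ that starts over $I$ below $h^-$ and ends over $I$ above $h^+$. This is an $M$-definable property of $b$, so $b^*$ shares it. Such an arc meets the cylinder $y=Y_j(x)$. Saturation now gives (b) for every $j$.

Suppose next that the cut of $x$ is not realized in $M_g$. Then the second arc is also a graph over an $M$-interval around $x$. Let $\tilde Y_b$ be its $y$-coordinate. By Step 3 and Lemma~\ref{lem:inv}, every $M$-interval around $x$ contains some $\xi\in M$ at which $Y_a(\xi)$ and $\tilde Y_b(\xi)$ lie in different cuts. Replacing $y$ by $-y$ if necessary, we may assume that such $\xi$ can always be found with $\tilde Y_b(\xi)<Y_a(\xi)$. The same inequality then holds for $b^*$. By the intermediate value theorem and saturation, (b) holds for $j$ as soon as $\tilde Y_{b^*}(x_j)>y_j$. The numbers $y_j$ and $\tilde Y_b(x_j)$ lie in the same cut of $M\gen{x_j}$. So by (a) it suffices that
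\begin{equation}\label{eq:above}
\tilde Y_{b^*}(x_j)>\tilde Y_b(x_j).
\end{equation}

By Lemma~\ref{lem:quant}(iii), the $x_j$ lie in distinct cuts. Interlace them with a set $\Xi\subset M$ of $n+1$ points at which $\tilde Y_b\notin M$. Almost always, every $M$-definable set $B\ni b$ contains a tuple $b_0$ from $M$ with $\tilde Y_{b_0}>\tilde Y_b$ on at least half of $\Xi$. To see this, suppose that it fails on a piece for fixed $B$ and $\Xi$. By Lemma~\ref{lem:quant}(i), that piece has two parameters whose values lie in different cuts at every point of $\Xi$. One of them is the higher on at least half of $\Xi$. Approximating it by a tuple from $M$ gives a contradiction.

We can thus choose the ultrafilter so that $\tilde Y_{b^*}>\tilde Y_b$ on at least half of $\Xi$. This inequality defines at most $C$ points and intervals. Hence \eqref{eq:above} holds for at least $n/2-C$ indices, which proves (b).

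\emph{Step 5: a surface through the neighbours.}
Let $T\subseteq\Omega_M$ be the span of $db^*$. By (a), $b^*$ is independent from $K$ over $M$, so $T$ embeds in $\Omega_K$. For $j$ as in (b), the components of $dp_j^*-\dot g\,ds_j^*$ lie in $T$, where $\dot g$ is the velocity of $g_{b^*}$ at $s_j^*$.

Consider the covector $l=(-Y_j'(x_j^*),1,0)$. The form $l\cdot dp_j^*$ is non-zero in $\Omega_M$ and vanishes in $\Omega_{M\gen{a_j}}$. So it is not in $T$, and therefore $l\cdot\dot g\ne0$. This has two consequences. First, $ds_j^*$ vanishes over $M\gen{a_j,b^*}$, so $x_j^*\in M\gen{a_j,b^*}$. Second, we can add a multiple of $l$ to $(-Z_j'(x_j^*),0,1)$ so that the result annihilates $\dot g$. Applying this covector to $dp_j^*$ gives $\omega_j\in T$. With $\Delta_j=z_j^*-Z_j(x_j^*)$, we have
\[
\omega_j=d\Delta_j\ \text{ in }\Omega_{M\gen{a_j}},\qquad\omega_j=dz_j^*\ \text{ in }\Omega_{M\gen{x_j^*,y_j^*}}.
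\]

Since $\dim T=\#b$, there is a non-trivial relation $\sum\kappa_i\omega_i=0$. Choose $j$ with $\kappa_j\ne0$ and $|\kappa_j\Delta_j|$ maximal. Apply Lemma~\ref{lem:sard} over the structure generated by $M$, $x_j^*$, $y_j^*$ and the $a_i$ with $i\ne j$. We obtain a function $S$, definable over $M$ and these $a_i$, such that
\[
|z_j^*-S(x_j^*,y_j^*)|\le C|\Delta_j|.
\]
For a function $h$ of two variables, put $u_h(\xi)=Z_j(\xi)-h(\xi,Y_j(\xi))$. Both $p_j^*$ and $(x_j^*,y_j^*,Z_j(x_j^*))$ have the type of $p_j$ over $M$, and $z_j$ is immediate. Hence $\Delta_j/u_h(x_j^*)$ is infinitesimal for every $M$-definable $h$. It follows that
\begin{equation}\label{eq:better}
|u_S(x_j^*)|\le|u_h(x_j^*)|\qquad\text{for every $M$-definable }h.
\end{equation}

The point $x_j^*$ does not lie weakly between two elements of $K$ in the cut of $x_j$. Otherwise (a) would let us replace $b^*$ by a tuple from $M$ in the definition of $x_j^*$, and that cut would be realized in $M\gen{a_j}$. So on one side, say the right, every $K$-definable set containing $x_j^*$ contains an interval $[x_j^*,m]$ with $m\in M$.

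By Theorem~\ref{thm:prep}, $|u_S|$ is comparable to $A|\xi-\theta|^\lambda$ on one such interval, with $\theta$ outside it. Points of $M$ are not in the residue class of $x_j^*$, because this can be tested by inequalities over $M$ (Lemma~\ref{lem:quant}(ii)). Decrease $m$ by a small unit. Then $v(u_S(\xi))$ is the same for all $\xi\in M\cap(x_j,m)$.

For each $M$-definable $h$, inequality \eqref{eq:better} extends from $x_j^*$ to those of these $\xi$ that are close enough to $x_j$. By Lemma~\ref{lem:reg}, these also satisfy $v(u_h(\xi))\ge v(u_h(x_j))$. Hence $u_S(\xi)$ is negligible at the $j$th edge for every $\xi\in M\cap(x_j,m)$.

Choose such a $\xi$ that satisfies \eqref{eq:slice}. Then $(Y_j(\xi),Z_j(\xi))$ is generic over $M$, and the graph of $S(\xi,\cdot)$ contains a point of the same type. There are countably many choices for $j$, $\xi$ and the formula for $S$, so one choice works with positive probability. The point is a function of the end in $V_1$ of the $j$th edge. The curve depends only on the other edges, which are independent of the $j$th given $g$. This contradicts Lemma~\ref{lem:planar}.
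\end{proof}

\subsection{Polynomial partitioning in the residue field}\label{sec:taylor}

\begin{proposition}\label{prop:taylor}
Let $\OO$ be admissible. Almost always, if $\rk(p/M)=3$, then $\bar t\notin\ov{M_f}$ or $\bar s\notin\ov{M_g}$.
\end{proposition}

\begin{proof}
Suppose not. Then on a piece there is a positive $\eta\in M\cap\mm$ such that $p$ and $p'$ lie on subarcs of parameter length at most $\eta$, defined over $M_f$ and $M_g$ respectively. Call subarcs of this length \emph{short}. Let $\phi$ be an $M$-definable injective partial map such that $u=\ov{\phi(p)}$ is generic over $\ov M$. Choose a lift $k\subset M$ of $\ov M$, extend it to a lift of $\ov R$, and identify $\ov R$ with that lift.

We shall find a $k$-definable map $\chi$ such that the three coordinates of $\chi(u)$ are algebraically independent over $k$ but have transcendence degree at most $1$ over $\ov{M_f}$. The same map will work for $u'=\ov{\phi(p')}\equiv_ku$ and $\ov{M_g}$.

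\emph{Step 1: reduction to one infinitesimal.}
Take the image under $\phi$ of our short arc through $p$. By Theorem~\ref{thm:val}(iii), its residue is a member $X_\beta$ of a definable family, with $\beta$ a tuple from $\ov{M_f}$. Let $B$ be the set of all $\beta'$ such that $X_{\beta'}$ lies in the residue of the image of some short arc. Then $B$ is $k$-definable and contains $\beta$. Define $B'$ in the same way for $p'$.

Consider the statement that $\eta\in\mm$, that $\phi$ is injective, and that every element of $B$ and of $B'$ has the property just described. It is a condition over $k$, in $(R,\OO)$, on $\eta$ and the parameters of $\phi$. Fix a positive $\tau\in\mm$. By Theorem~\ref{thm:val}(i), the condition has a solution $\eta_0,\phi_0$ defined over $k\gen\tau$.

By the same theorem, there is an arc of parameter length at most $\eta_0$, defined over $k\gen{\beta,\tau}$, with a point $p_0$ at a time $t_0\in k\gen{\beta,u,\tau}$ such that $\ov{\phi_0(p_0)}=u$. Every positive element of $k\gen{\beta,u,\tau}$ exceeds a power of $\tau$. So by Definition~\ref{def:arcs}, $p_0$ is a limit in that field of points with coordinates in $k\gen{\beta,\tau}(t_0)$. Consequently the residues of rational functions of $p_0$ over $k\gen\tau$ have transcendence degree at most $1$ over $k\gen\beta$.

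\emph{Step 2: three independent residues.}
Put $u_0=\phi_0(p_0)$. Its residue is generic over $k$, so $k\gen{u_0}$ is a copy of $k\gen u$ inside $\OO$. By Theorem~\ref{thm:prep}, $p_0=\phi_0^{-1}(u_0)$ has a Puiseux expansion in $\tau$ whose coefficients are $k$-definable functions of $u_0$, and the expansion can be differentiated termwise. So we may regard $p_0$ as a point over
\[
\mathbb L=k\gen u((\sigma)),\qquad\sigma=\tau^{1/n}.
\]
Its Jacobian with respect to $u$ is non-zero.

Suppose that the residue field of $k(\sigma,p_0)$ has transcendence degree $d\le2$ over $k$. Lift a transcendence basis to $A_1,\dots,A_d\in k(\sigma,p_0)$. By Hensel's lemma, the relative algebraic closures in $\mathbb L$ of $k(\sigma,A_1,\dots,A_d)$ and of $k(\sigma,p_0)$ have the same residue field. Both have value group $\mathbb Z$, so the first is dense in the second. Some non-zero $\mathbb L$-linear combination of the three derivations $\partial/\partial u_i$ kills $A_1,\dots,A_d$. It kills the first field, and by continuity it kills $p_0$. This contradicts the non-vanishing of the Jacobian.

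So three rational functions of $p_0$ over $k(\sigma)$ have algebraically independent residues $\chi(u)$. They depend only on $\phi_0$ and the type of $u$ over $k$. By Step 1, applied on both sides, $\chi$ has the required properties.

\emph{Step 3: partitioning.}
Choose an $M$-definable map $\psi$ with $\ov{\psi(p)}=\chi(u)$. Then also $\ov{\psi(p')}=\chi(u')$. The point $\chi(u)$ lies on an algebraic curve over $\ov{M_f}$. Lifting this curve gives a real algebraic curve, defined over $M_f$, that meets the residue class of $\psi(p)$. Do the same for $g$. On a piece $X$, these curves have bounded degree and are assigned to the vertices by a function in $\MM$.

Apply Theorem~\ref{thm:guth} inside $\MM$, with the weights $\nu$. (To introduce weights, repeat the curves and adjoin a different line to each copy.) We obtain a polynomial over $M$. After normalization its residue does not vanish at $\chi(u)$ or $\chi(u')$. So the residue classes of $\psi(p)$ and $\psi(p')$ each lie in one cell. Since $\psi(p)\equiv_M\psi(p')$, it is the same cell. Thus the curves at both ends of an edge of $X$ meet a common cell. By (B), $\mu(X)\le CD^{3-2q}$ for every $D$, a contradiction.
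\end{proof}

\subsection{The scales of an expander}\label{sec:scales}
For an edge, let $\Theta$ be the set of $\theta\in M$, $\theta\ge2$, such that $t$ is within $1/\theta$ of an element of $M_f$ and $s$ is within $1/\theta$ of an element of $M_g$. Lemma~\ref{lem:quant}(ii) and the last two propositions show that for each admissible $\OO$, almost always
\begin{equation}\label{eq:theta}
\rk(p/M)=3\iff\big(\bar t\notin\ov{M_f}\text{ or }\bar s\notin\ov{M_g}\big)\iff\Theta\subseteq\OO.
\end{equation}

\begin{lemma}\label{lem:scales}
Every piece contains a piece on which $\Theta$ is constant and $\bigcup_{\theta\in\Theta}[-\theta,\theta]$ is an admissible ring.
\end{lemma}

\begin{proof}
We first show that $\Theta$ is almost always closed under squaring. Suppose that $\theta\in\Theta$ and $\theta^2\notin\Theta$ on a piece. Then $\theta$ is infinite. For each $n$ there are $\eta\le1/\theta$ and a smaller piece on which $\eta^{-1}\in\Theta$ and $\eta^{-1-1/n}\notin\Theta$. Choose a normalized expander inside it, and apply Lemma~\ref{lem:quant}(iv) to indicator functions. By saturation we obtain an expander, an infinitesimal $\eta>0$ and internal functions $t_0,s_0$ such that:
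\begin{itemize}
\item every edge has $|t-t_0(f)|\le\eta$ and $|s-s_0(g)|\le\eta$;
\item for every $n$ and all internal $t_1,s_1$, almost no edge has both $|t-t_1(f)|$ and $|s-s_1(g)|$ at most $\eta^{1+1/n}$.
\end{itemize}
For this expander, append $t_0$ and $s_0$ to the parameters, take $\MM\ni\eta$, and let $\OO=\bigcap_n[-\eta^{-1/n},\eta^{-1/n}]$. By the second property, almost always one of $(t-t_0)/\eta$ and $(s-s_0)/\eta$ has a residue outside $\ov{M_f}$ or $\ov{M_g}$ respectively. Proposition~\ref{prop:rank} gives $\rk(p/M)=3$. Since $\eta\in\mm$, this contradicts Proposition~\ref{prop:taylor}.

So the union is a ring. It does not contain $M$. Indeed, the gaps between distinct times at a vertex are bounded below by a positive element of $M$, whereas $t\notin M_f$.

For $\theta\in M$ with $\theta\ge2$, let $\rk_\theta$ be the rank for the admissible ring $\OO_\theta=\bigcup_n[-\theta^n,\theta^n]$. Put $\Psi=\{\theta:\rk_\theta(p/M)=3\}$. We have
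\[
\rk_\theta(p/M)+\rk_\theta(a,t/M\gen p)=\rk_\theta(a/M)+\rk_\theta(t/M\gen a).
\]
Every term is non-decreasing in $\theta$, and the last is at most $1$. The first jumps by $3$ on entering $\Psi$, so $\rk_\theta(a/M)$ jumps there too. Hence $\Psi=\{\theta:\rk_\theta(a/M)\ge j\}$ for some $j$. On a piece, $\Psi$ is thus a function of $f$, and likewise of $g$. By Lemma~\ref{lem:inv} it is constant on a smaller piece.

By \eqref{eq:theta}, $\Psi=\{\theta:\Theta\subseteq\OO_\theta\}$. This leaves at most two possibilities for $\Theta$. Either it is the complement of $\Psi$, or it is cofinal in the smallest $\OO_\theta$ with $\theta\in\Psi$. So $\Theta$ is constant on a piece.
\end{proof}

Call an expander \emph{minimal} if $\#a+\#b$ is least among all expanders of all exponents. Call a tuple \emph{approximable} if, for every positive unit $\delta\in M$, it is within $\delta$ of a tuple from $M$.

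An expander is in \emph{graph form} if $f_a(\xi)=(\xi,F_a(\xi))$ and $g_b(\xi)=(\xi,G_b(\xi))$ for $|\xi|<1$, and the following hold at the parameters that occur. The maps $F$ and $G$ are $C^1$ in both arguments. They and their derivatives in the parameters extend definably and holomorphically to $|\xi|<2$, where $|F|,|G|\le1$. In graph form, let $w(a)$ and $w(b)$ list the values of $F_a$ and $G_b$ at $C$ fixed rational points. By Lemma~\ref{lem:remez}, the uniform distance on $(-1,1)$ between any two of these maps is comparable to the distance between their lists.

\begin{proposition}\label{prop:structure}
A minimal expander has a piece and an admissible ring $\OO$, equal to the convex hull of $\OO\cap M$, with the following properties.
\begin{enumerate}
\item $\bar t\notin\ov{M_f}$ or $\bar s\notin\ov{M_g}$.
\item Every element of $\OO$ that lies in $M\gen a$ or $M\gen b$ is approximable.
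\item After an $M$-definable change of coordinates and a restriction, the expander is in graph form. In these coordinates $\bar p=\bar p'$ is generic over $\ov M$, the time $t$ is approximable, $\bar t=\bar s\notin\ov{M_f}\cup\ov{M_g}$, and neither $\ov{w(a)}$ nor $\ov{w(b)}$ is a tuple from $\ov M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the piece and the ring from Lemma~\ref{lem:scales}. By \eqref{eq:theta}, (i) holds and $\rk(p/M)=3$. By minimality, each of $a$ and $b$ is generic over $M$.

Change coordinates by an injective $M$-definable partial map into $[-1,1]^3$ that makes $\bar p$ generic, and decompose the new curves by Lemma~\ref{lem:arcs}. This gives an expander with new times and the same field $M\gen p$. On a smaller piece, Lemma~\ref{lem:scales} gives a ring for the new times. By \eqref{eq:theta}, each of the two rings contains the other.

Arcs are Lipschitz. So for each unit $\delta\in M$, the point $p$ is within $\delta$ of $M_f^3$ and $p'$ is within $\delta$ of $M_g^3$. If some coordinate of $p$ were not within $\delta$ of $M$, its cut would be realized in both $M_f$ and $M_g$. Thus $p$ is approximable by Lemma~\ref{lem:inv}. Since $p\equiv_Mp'$, it follows that $\bar p=\bar p'$.

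By Lemma~\ref{lem:planar}, at most one coordinate of $\bar p$ lies in $\ov{M_f}$, and at most one lies in $\ov{M_g}$. Choose a coordinate $x$ whose residue lies in neither. Both curves are graphs over it. The singular sets of the graph functions and of their parameter derivatives avoid the residue class of $x$. So these functions are holomorphic on a disc about $x$ whose radius is a unit. Since $x$ is approximable, a translation and a rescaling by units of $M$ bring the expander into graph form.

Next we show that $w(a)$ is approximable. Take $C$ random edges at $f$ in any given smaller piece. By Lemma~\ref{lem:quant}, their times are $\rho$-separated for some unit $\rho\in M$. For each unit $\delta$, their points are within $\delta$ of points of $M^3$. By elementarity, some arc with parameter in $M$ also passes within $\delta$ of these points. Lemma~\ref{lem:remez} puts $w(a)$ within $(C/\rho)^C\delta$ of a tuple from $M$.

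Let $a'$ be a subtuple of $w(a)$ whose residue is a basis for $\ov{w(a)}$ over $\ov M$. Then $|w(a)-h(a')|\le\eta$ for some $M$-definable $h$ and some $\eta\in M\cap\mm$. Choose definably from $a'$ a parameter with this same property. Its arc is within $C\eta$ of $f_a$. By Lemma~\ref{lem:quant}(iv), almost no edge of the piece has $p$ within $C\eta$ of a given $R$-definable surface. So replacing $f_a$ by this arc preserves (A) on an internal subset of the piece. The result is an expander with parameters $a'$ and $b$.

By minimality, $\#a'\ge\#a$. Hence $M\gen a=M\gen{a'}$, and $\ov{w(a)}$ is not a tuple from $\ov M$. Now let $h'(a')\in\OO$, with $h'$ definable over $M$. By \eqref{eq:grad}, the gradient of $h'$ at $a'$ lies in $\OO$. So it is bounded by a unit on an $M$-definable neighbourhood of $a'$, and that neighbourhood contains a ball about $a'$ whose radius is a unit. Since $a'$ is approximable, so is $h'(a')$. The same arguments apply to $b$.
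\end{proof}

\subsection{Proofs of Theorem~\ref{thm:noexp} and Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:noexp}]
Take a minimal expander, of exponent $q$, and apply Proposition~\ref{prop:structure}. By Lemma~\ref{lem:inv}, $\ov{w(a)}\ne\ov{w(b)}$. Replace $E$ by an internal subset of the piece on which
\[
|p-p'|\le\eta_0,\qquad|w(a)-w(b)|\ge\rho,
\]
and on which all times lie in one interval of length $\rho$. Here $\eta_0\in\mm$, and $\rho$ is a unit that we may take below any prescribed positive real number. When $\MM$ is enlarged, the properties in Proposition~\ref{prop:structure}(iii) persist by Lemma~\ref{lem:quant}(iv), and $w(a)$ and $w(b)$ remain approximable.

Fix $q_0\in(3/2,q)$ and an integer $\ell$ that is large in terms of the two families. We use the dyadic subcubes of a fixed cube containing all the lists $w$. The \emph{mass} of a cube on the first side is the proportion of edges of $E$ with $w(a)$ in it. Mass on the second side is defined using $w(b)$. A cube whose side length is in $\mm$ has infinitesimal mass.

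\emph{Step 1: one subdivision.}
There is a real $c>0$ such that the following holds for every normalized expander $E'$ of exponent $q_0$ with these families, possibly after exchanging the sides. There are $\delta>0$, dyadic cubes $Q_1,\dots,Q_\ell$ of side length $\delta^\ell$, and internal sets $X_1,\dots,X_\ell\subseteq E'$ of relative size at least $c$, such that for each edge in $X_i$:
\begin{itemize}
\item $w(a)\in Q_i$;
\item there are edges $e_1,\dots,e_\ell\in E'$ at $g$ whose times on $g$ are $\delta$-separated and whose lists on the first side lie in $Q_1,\dots,Q_\ell$ respectively.
\end{itemize}
By saturation, it suffices to find some $c>0$ for each $E'$ separately. Apply Proposition~\ref{prop:structure} to $E'$, with its own model and ring. Say that $\bar s\notin\ov{M_g}$ on a piece. By Lemma~\ref{lem:quant}, the times of $\ell$ random edges at $g$ in that piece are $\delta$-separated for some dyadic unit $\delta\in M$. Their lists are approximable, so the dyadic cubes of side length $\delta^\ell$ that contain them belong to $\MM$. One choice of $\delta$ and of the cubes occurs with positive probability. Let $X_i$ be the set of $i$th edges of tuples that have this separation and these cubes.

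Suppose now that $E'\subseteq E$ has positive measure. Then the cubes have non-infinitesimal mass, so $\delta^\ell\ge\eta_0$. For an edge in any $X_i$ there are therefore $\delta$-separated points $\xi_1,\dots,\xi_\ell$ such that
\begin{equation}\label{eq:near}
|G_b(\xi_i)-F_{a_i}(\xi_i)|\le C\delta^\ell\qquad(1\le i\le\ell)
\end{equation}
for all parameters $a_i$ with $w(a_i)\in Q_i$. The cubes are not all equal. If they were, we could take every $a_i=a$. Since $\delta\le\rho$, Lemma~\ref{lem:remez} would then give $|w(a)-w(b)|\le(C/\delta)^C\delta^\ell<\rho$.

\emph{Step 2: many edges at $f$ share the same curves.}
Let $\Lambda$ be a large constant, chosen below. For $f\in V_1$ and $j\ge0$, let $Q^j(f)$ be the largest dyadic cube of mass at most $2^{-j}$ that contains $w(a)$, if there is one. Choose internally a set $P_j(f)$ of at most $\Lambda$ parameters whose lists meet every dyadic subcube of $Q^j(f)$ of mass at least $2^{-j}/\Lambda$. This is possible because at most $\Lambda$ such subcubes are pairwise disjoint.

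Call an edge \emph{$j$-good on the first side} if \eqref{eq:near} holds for some $a_i\in P_j(f)$, some $\delta$ with $\delta^\ell$ at most the side length of $Q^j(f)$, and some $\delta$-separated points $\xi_i$. Define this symmetrically on the second side. We claim that for some infinite $j$, a set of edges of positive measure is $j$-good on one side.

Let $n$ be finite, and let $X\subseteq E$ be internal with measure at least $1/2$. Start from $X$, with the full cube as the current cube on each side, and repeat the following $n$ times. Pass to a normalized expander of exponent $q_0$ and apply Step 1. The cubes $Q_i$ meet the current cube $Q$ on their side and are not all equal, so they are subcubes of $Q$. Replace $Q$ by the $Q_i$ of least mass, and pass to $X_i$. The mass of that current cube drops by a factor of at least $2$.

Let $E'$ and $W$ be the current edge and vertex sets. Each round multiplies $\mu(E')/\nu(W)^{q_0}$ by at least $c/2$. On the other hand, $\mu(E')\le C\nu(W)^q$ by (B) for $E$. Since $q>q_0$, the final edge set has measure at least $2^{-C_1n}$, with $C_1$ independent of $n$ and $X$. Both final cubes have at least this mass. So in at least $n/2$ rounds the mass drops by a factor of at most $2^{4C_1}$.

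Take $\Lambda=2^{4C_1+1}$. In such a round, let the mass of $Q$ lie in $(2^{-j-1},2^{-j}]$. All $\ell$ cubes $Q_i$ have mass at least $2^{-j}/\Lambda$, because we followed the lightest. For every edge in the final set, $Q\subseteq Q^j(f)$, so the edge is $j$-good. Different rounds on the same side give different $j\le C_1n$.

Thus every such $X$ contains an edge that is good for at least $n/2$ pairs consisting of a side and an index $j\le C_1n$. So at least half of all edges have this property. For large $n$, averaging gives a side and an index $j>n/8$ for which a proportion $c_1$ of the edges is good, where $c_1>0$ is independent of $n$. The claim follows by overspill.

\emph{Step 3: a surface through the neighbours.}
Say that the side is the first, and enlarge $\MM$ to contain $j$ and $P_j$. Since $w(a)$ is approximable, almost always every dyadic cube around it whose side length is a unit has non-infinitesimal mass. So the side length of $Q^j(f)$ is in $\mm$. On a piece, therefore, \eqref{eq:near} holds with $\delta\in\mm$ and with $a_1,\dots,a_\ell$ from $M_f$. Put $K=M\gen{a_1,\dots,a_\ell}$ and $u_i=G_b(\xi_i)-F_{a_i}(\xi_i)$.

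Write $G_b=(Y_b,Z_b)$, and let $\by$ and $\bz$ be the gradients of $Y_b$ and $Z_b$ with respect to $b$. Choose $(\alpha_i,\alpha_i')$ of length one and orthogonal to $G_b'(\xi_i)-F_{a_i}'(\xi_i)$. Put $\omega_i=\alpha_i\by(\xi_i)+\alpha_i'\bz(\xi_i)$. Then
\[
\omega_i\cdot db=(\alpha_i,\alpha_i')\cdot du_i\qquad\text{in }\Omega_K.
\]
Choose $\eta>0$ with $\eta|b|\le\delta^\ell$. Take a norm adapted to the $\omega_i$ and to $\eta$ times the coordinate vectors. Let $H$ be the supremum of $\max(\|\by\|,\|\bz\|)$ on $(-1,1)$. Then $\|\by\wedge\bz\|\le CH$ at each $\xi_i$. By Lemma~\ref{lem:remez},
\[
\|\by\wedge\bz\|\le(C/\delta)^CH\qquad\text{on }(-1,1),
\]
with $C$ independent of $\ell$. By Lemma~\ref{lem:reg}, $H\lesssim\max(\|\by\|,\|\bz\|)$ outside finitely many residue classes.

Take $\xi\in M$ outside these classes, and say that $H\lesssim\|\by(\xi)\|$. By \eqref{eq:wedge}, over $K\gen{Y_b(\xi)}$ the differential $dZ_b(\xi)$ is a combination of the components of the $du_i$ and of $\eta\,db$, with coefficients $\lesssim\delta^{-C}$. Lemma~\ref{lem:sard} gives a $K$-definable function $S$ with
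\[
Z_b(\xi)-S(Y_b(\xi))\lesssim\delta^{\ell-C}\in\mm.
\]
So a plane curve determined by $f$ meets the residue class of $G_b(\xi)$.

We can choose $\xi$ so that this residue is generic over $\ov M$. Let $\beta$ be a basis of $\ov{M\gen b}$ over $\ov M$, and write the residue of the map $G_b$ as $\ov G(\beta,\cdot)$, with $\ov G$ definable over $\ov M$. The tuples $(\beta,\bar s)$ and $\bar p'$ are generic. So $\partial_\beta\ov G$ has rank $2$ at $(\beta,\bar s)$, and hence nearby. Since $s$ is approximable, we can take $\xi\in M$ close enough to $s$ that $\ov G(\cdot,\bar\xi)$ is a submersion at $\beta$. Then $\ov G(\beta,\bar\xi)$ is generic.

This contradicts Lemma~\ref{lem:planar}, with the sides exchanged and $\pi_g=G_b(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a semialgebraic diffeomorphism $\R^3\to(-1,1)^3$, we may assume that the curves are bounded. Assume $\eps\le1$ and put $q=(3+\eps)/2$. Regard $E$ as a multigraph on $V=\Gamma_1\sqcup\Gamma_2$.

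We claim that there are $c>0$ and a definable family $\mathcal Z$ such that, for every non-empty $E$ and every probability measure $\nu$ on $V$, one of the following holds:
\begin{itemize}
\item some $Z\in\mathcal Z$ contains the points of at least $c|E|$ triples;
\item some $W\subseteq V$ has $|E[W]|\ge(4\nu(W)^q+c)|E|$.
\end{itemize}
Otherwise, for each $n$ there is a counterexample for $c=1/n$ and the first $n$ definable families of surfaces. By saturation there is a hyperfinite counterexample for all $n$ at once. By Lemma~\ref{lem:arcs}, on a set of edges of positive measure the points lie on arcs from two fixed families. This is an expander with $p=p'$, contrary to Theorem~\ref{thm:noexp}.

Let $\nu$ be the average of the uniform measures on $\Gamma_1$ and $\Gamma_2$. While the second alternative holds, pass to $E[W]$ and condition $\nu$ on $W$. Each time, $\nu(W)\le1/2$. Stop when the first alternative holds or when the original measure of $W$ is at most $D^{-2}/2$. Before the last step at least a proportion $(D^{-2}/2)^q$ of the triples survives, and the last step keeps a proportion at least $c$.

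We have found a surface, or a pair $(A,B)$ of the required sizes, that accounts for at least $cD^{-3-\eps}|E|/4$ triples. Remove these triples and repeat. After $CD^{3+\eps}\log(2+|E|)$ rounds none is left.
\end{proof}

\section{Applications}

\subsection{Guth--Katz Type Theorems}
A \emph{crossing point} of $\Gamma_1$ and $\Gamma_2$ is an isolated point of $\gamma_1\cap\gamma_2$ for some $\gamma_1\in\Gamma_1$ and $\gamma_2\in\Gamma_2$. Two curves from a definable family have at most $C$ crossing points.

\begin{theorem}[Subanalytic Guth--Katz theorem]\label{thm:gk}
Let $\mathcal F$ be a definable family of curves in $\R^3$ and let $\eps>0$. There are $C$ and a definable family $\mathcal Z$ of surfaces with the following property. Let $\Gamma_1,\Gamma_2\subseteq\mathcal F$ satisfy $|\Gamma_i|\le N_i$, where $N_1\le N_2$, and let $1\le T\le N_1^{1/2}$. Then at most $T$ surfaces from $\mathcal Z$ contain all but $CN_1N_2^{1+\eps}/T$ of the crossing points of $\Gamma_1$ and $\Gamma_2$.
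\end{theorem}

\begin{corollary}\label{cor:gk}
For $\mathcal F$ and $\eps$ as above, there are $C$ and a definable family $\mathcal Z'$ of surfaces with the following property. Suppose that $\Gamma\subseteq\mathcal F$ has $N$ curves, and that at most $B$ of them meet any one member of $\mathcal Z'$ in an infinite set. Then $\Gamma$ has at most $C(N^{3/2+\eps}+BN)$ crossing points.
\end{corollary}

\subsection{Subanalytic Joints}

\begin{definition}[Joints]
Let $\Gamma_1,\dots,\Gamma_n$ be sets of curves in $\R^n$. A \emph{joint} is a common smooth point of curves $\gamma_i\in\Gamma_i$, $1\le i\le n$, whose tangent lines at that point span $\R^n$.
\end{definition}

\begin{theorem}[Subanalytic joints theorem]\label{thm:joints}
Let $\mathcal F$ be a definable family of curves in $\R^n$, $n\ge3$, and let $\eps>0$. There is $C$ such that any finite sets $\Gamma_1,\dots,\Gamma_n\subseteq\mathcal F$ form at most
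\[
C\prod_{i=1}^n|\Gamma_i|^{\frac3{2n}+\eps}
\]
joints.
\end{theorem}

For $n=3$, the axis-parallel lines of a $k_1\times k_2\times k_3$ grid form exactly $(|\Gamma_1||\Gamma_2||\Gamma_3|)^{1/2}$ joints. So the exponent cannot be lowered.

\subsection{Discussion}\label{sec:discussion}

\subsubsection{The class of curves}
The proof uses polynomial boundedness in Theorem~\ref{thm:val}, and analyticity in Lemmas~\ref{lem:arcs}--\ref{lem:reg}. It does not cover structures in which the unrestricted exponential function is definable. For Pfaffian curves it applies on compact boxes inside the domain of the chain. The constants depend on the chain and the box, and they are ineffective. The results of \cite{LNV} allow unbounded domains and have constants that depend only on the format, so they are not subsumed by ours.

\subsubsection{Subfamilies and cells}
Theorem~\ref{thm:main} groups the curves into subfamilies that account for their pairwise intersections. We do not prove that space can be cut into $D^{3+\eps}$ open cells that each meet $|\Gamma|/D^2$ curves.

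\subsubsection{Higher dimensions}
For $n\ge4$ the exponent in Theorem~\ref{thm:joints} falls short of the algebraic exponent $1/(n-1)$. The restriction to three dimensions enters in Step 4 of Proposition~\ref{prop:rank}, where curves are compared at the crossings of their planar projections.

\subsection{Proofs of Theorem~\ref{thm:gk}, Corollary~\ref{cor:gk} and Theorem~\ref{thm:joints}}
The deduction of Theorem~\ref{thm:gk} adapts the merging of surfaces in Guth's low degree argument \cite{Gu2}. Merging increases the complexity of definable surfaces, so we use only a bounded number of rounds. For Theorem~\ref{thm:gk} and its corollary we may assume that the curves are bounded and are arcs as in Lemma~\ref{lem:arcs}.

For a surface $Z$, let $Z^*$ be the union of all arcs in our families that meet $Z$ in an infinite set. It is definable uniformly in $Z$, and it is again a surface. To see this, partition the parameters of these arcs into analytic cells on which $\beta$ is analytic and on which a subinterval mapped into $Z$ varies continuously. Over each cell, the map $(c,t)\mapsto\gamma_c(t)$ is analytic on a connected manifold. It has rank at most $2$ on an open subset, and hence everywhere.

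\begin{lemma}[Merging surfaces]\label{lem:merge}
Let $|\Gamma_i|\le N_i$ with $N_1\le N_2$, let $Z_1,\dots,Z_L$ belong to a definable family of surfaces, and let $T\ge1$. Then at most $T$ of the surfaces $Z_i^{**}$ contain all but $C(LN_2+N_1N_2/T)$ of the crossing points on $\bigcup_iZ_i$.
\end{lemma}

\begin{proof}
Whenever one of the curves meets some $Z_i$ or $Z_i^*$ in a finite set, discard that set. This discards at most $CLN_2$ points. For each $\gamma_1\in\Gamma_1$ that lies in some $Z_i^*$, fix one such index $i(\gamma_1)$. Let $B_i$ be the set of curves in $\Gamma_2$ that meet $Z_i^*$ in an infinite set. Every remaining crossing point on $\bigcup_iZ_i$ comes from a pair $(\gamma_1,\gamma_2)$ for which $i(\gamma_1)$ is defined and $\gamma_2\in B_{i(\gamma_1)}$.

While some $B_i$ contains at least $N_2/T$ unmarked curves, mark them and select $Z_i^{**}$. This happens at most $T$ times, and the marked curves lie in the selected surfaces. Each $\gamma_1$ is left with fewer than $N_2/T$ unmarked curves in $B_{i(\gamma_1)}$. These pairs give at most $CN_1N_2/T$ points.
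\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gk}]
Fix a large integer $J$ and a small $\eps'>0$. Put $D=N_1^{1/(2J)}$ and $\kappa=N_2/N_1$. Write $\lessapprox$ for an inequality up to a factor $CD^{J\eps'}\log^J(2N_2)$.

We show by induction on $0\le j\le J$ that the following holds. If $A\subseteq\Gamma_1$ and $B\subseteq\Gamma_2$ satisfy $|A|\le D^{2j}$ and $|B|\le\kappa D^{2j}$, then at most $D^j$ surfaces from a definable family $\mathcal Z_j$ contain all but $\lessapprox\kappa D^{3j+2}$ of their crossing points. Each step will cost a factor $CD^{\eps'}\log(2N_2)$.

For $j=0$ there are at most $C\kappa$ crossing points. For $j\ge1$, apply Theorem~\ref{thm:main} with $\eps'$ to the triples that give crossing points. Then apply the inductive hypothesis to each pair $(A_i,B_i)$. This leaves $\lessapprox\kappa D^{3j+2}$ points and produces $L\lessapprox D^{j+2}$ surfaces. Lemma~\ref{lem:merge} reduces their number to $D^j$, at the cost of a further $C(L\kappa D^{2j}+\kappa D^{3j})$ points. This completes the induction.

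For $j=J$ we have at most $N_1^{1/2}$ surfaces and $\lessapprox D^2N_1^{1/2}N_2$ other points. Apply Lemma~\ref{lem:merge} once more to reduce the number of surfaces to $T$. Since $N_1^{1/2}N_2\le N_1N_2/T$, the theorem follows when $J$ is large and $\eps'$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gk}]
Apply Theorem~\ref{thm:gk} with $\Gamma_1=\Gamma_2=\Gamma$ and $T=N^{1/2}$, and let $\mathcal Z'=\{Z^*:Z\in\mathcal Z\}$. By the first paragraph of the proof of Lemma~\ref{lem:merge}, the $T$ surfaces contain at most $C(TN+BN)$ crossing points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joints}]
First let $n=3$, and order the sizes so that $N_1\le N_2\le N_3$. Every joint is a crossing point of $\Gamma_1$ and $\Gamma_2$. If $N_3\ge N_1N_2$, the trivial bound $CN_1N_2$ suffices.

Otherwise apply Theorem~\ref{thm:gk} with $T=(N_1N_2/N_3)^{1/2}$. Decompose the surfaces into at most $CT$ cells of class $C^1$. At a joint in one of these cells, one of the three curves is not tangent to the cell. The joint is then an isolated point of the intersection of that curve with the cell. So the surfaces contain at most $CTN_3$ joints. The total number of joints is at most
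\[
CN_1N_2^{1+\eps}/T+CTN_3\le C(N_1N_2N_3)^{1/2+\eps}.
\]

Now let $n>3$. The images of the curves of $\mathcal F$ under linear maps $\R^n\to\R^3$ form a definable family. A generic such map keeps the finitely many joints distinct, keeps them smooth points of the curves that form them, and keeps any three of the tangent lines independent. So the bound for $n=3$ applies to every three of the sets $\Gamma_i$. The geometric mean of these $\binom n3$ bounds is the stated one.
\end{proof}

\end{document}
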